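# Generic convex bodies admit knotted symplectic embeddings into their dilates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutt and Usher found four families of toric domains in ℝ⁴ that admit a knotted symplectic embedding into a dilate of themselves. We show that, in every dimension 2n ≥ 4, this holds for an open dense set of convex bodies, and of star-shaped domains. We obtain arbitrarily many inequivalent embeddings into a single dilate when 2n = 4, and infinitely many when 2n ≥ 6. We also enlarge all four toric families. In particular we cover every polydisk of dimension at least four, and every complex ℓᵖ ball in ℂ² with p ≠ 2.

## 1. Introduction

Throughout, $n\ge2$. A *star-shaped domain* is a set $X=\{F_X\le1\}\subset\mathbb C^n$, where $F_X$ is continuous, positively homogeneous of degree 2, and positive away from 0. Put $\alpha X=\{F_X\le\alpha\}$. These domains form a complete metric space $\mathcal S$ under
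$$d(X,Y)=\sup|\log(F_X/F_Y)|.$$
The convex ones form a closed subspace $\mathcal K$, on which $d$ induces the Hausdorff topology.

Two symplectic embeddings $\phi_0,\phi_1:X\to\alpha X^\circ$ are *equivalent* if some symplectomorphism of the open set $\alpha X^\circ$ maps $\phi_0(X)$ onto $\phi_1(X)$. No condition is imposed on it near the boundary. As in [GU], an embedding is *knotted* if it is not equivalent to the inclusion.

Let $\mu(z)=(\pi|z_1|^2,\dots,\pi|z_n|^2)$, and write $X_\Omega=\mu^{-1}(\Omega)$ for a compact domain $\Omega\subset[0,\infty)^n$. This is a *convex toric domain* if $\{x\in\mathbb R^n:(|x_1|,\dots,|x_n|)\in\Omega\}$ is convex, and a *concave toric domain* if $[0,\infty)^n\setminus\Omega$ is convex. Its *intercepts* are the numbers $a_i=\max\{t:te_i\in\Omega\}$. We write $E(a,b)$ and $P(a,b)$ for the ellipsoid and the polydisk with intercepts $a,b$, and $B^4(c)=E(c,c)$.

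### Previous results

Four-dimensional ellipsoids have no knotted embeddings into their dilates (McDuff [M1]; see also [CG]). Floer–Hofer–Wysocki [FHW] and Hind [H] found non-isotopic embeddings of polydisks. Gutt and Usher [GU, Theorem 1.8] found a knotted embedding $X\to\alpha X^\circ$ for the following $X\subset\mathbb C^2$:

1. convex toric domains with $B^4(c)\subsetneq X\subset P(c,c)$;
2. concave toric domains with $E(c,c/2)\cup E(c/2,c)\subset X\subsetneq B^4(c)$;
3. complex $\ell^p$ balls with $p>\log9/\log6$ and $p\ne2$;
4. polydisks $P(a,b)$ with $a\le b<2a$.

They also treated products of families 1 and 4 with large ellipsoids. They left open whether $b<2a$ is needed, and asked for higher-dimensional examples that do not come from lower dimensions.

Usher [U] then constructed special non-convex examples in all dimensions, with $\alpha$ arbitrarily large. Dimitroglou Rizell [D] found knotted embeddings of toric domains into the four-ball, and Hind–Zhang [HZ] found many knotted Lagrangian tori. Brendel, Mikhalkin and Schlenk have announced that the number of non-isotopic embeddings of a cube into a four-ball or a four-cube, among other targets, is unbounded near a critical size and infinite at that size. All these results concern special domains.

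### New results

**Theorem A.** Let $n\ge2$ and $\alpha_0>1$. Let $N$ be a positive integer; if $n\ge3$, we also allow $N=\infty$. There is an open dense set $\mathcal U\subset\mathcal S$, with $\mathcal U\cap\mathcal K$ dense in $\mathcal K$, with the following property. For each $X\in\mathcal U$ there is a nonempty open interval $I\subset(1,\alpha_0)$ such that, for every $\alpha\in I$, there are $N$ pairwise inequivalent knotted embeddings $X\to\alpha X^\circ$.

Moreover, every ellipsoid $E(a_1,\dots,a_n)$ is a $C^\infty$ limit of smooth convex members of $\mathcal U$.

Isotopic embeddings are equivalent. So in dimension at least six, the space of symplectic embeddings $X\to\alpha X^\circ$ has infinitely many path components for generic $X$ and suitable $\alpha$. We do not know whether $N=\infty$ is possible when $n=2$.

**Theorem B.** Each of the following domains $X$ admits a knotted embedding into $\alpha X^\circ$ for some $\alpha>1$.

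- **(i)** A convex toric domain in $\mathbb C^2$, with intercepts $a\le b$, that is not contained in $E(b/\lfloor b/a\rfloor,\,b)$.
- **(ii)** A concave toric domain in $\mathbb C^2$ whose smaller intercept $c$ satisfies $E(c,c/2)\cup E(c/2,c)\subset X$ and $B^4(c)\not\subset X$.
- **(iii)** The ball $\{|z_1|^p+|z_2|^p\le r^p\}$, for any $0<p<2$.
- **(iv)** The domain $\{\|(z_1/r_1,\dots,z_n/r_n)\|_{\ell^p}\le1\}$, for any $n\ge2$, any $r_j>0$ and any $2<p\le\infty$. The case $p=\infty$ gives all polydisks.

Theorem B strictly contains each of the four cases of [GU, Theorem 1.8]. Together with [M1], it gives two sharp statements. A complex $\ell^p$ ball in $\mathbb C^2$, $0<p\le\infty$, has a knotted embedding into a dilate if and only if $p\neq2$. A convex toric domain in $\mathbb C^2$ with $b/a\in\mathbb Z$ has one if and only if it is not an ellipsoid.

To prove Theorem A, we perturb a domain so that an open part of its boundary is filled by closed characteristics, and then lift Hamiltonian diffeomorphisms of the local orbit space. Related passages from Hamiltonians to contact forms and domains appear in [ABHS, U]. As in [GU], embeddings are distinguished by ranks of filtered maps. We compute these ranks exactly, over every field, in a finite-dimensional model in the spirit of [T]. Varying the characteristic of the field gives infinitely many classes.

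For Theorem B we use the obstruction of [GU], but factor through domains that need not be ellipsoids. The embeddings are built in two-dimensional reduced spaces, as in the method of probes [M2, D].

## 2. Plateaus

Let $\lambda=\frac12\sum(x_jdy_j-y_jdx_j)$. The Hamiltonian vector field of $H$ is $V_H=i\nabla H$, so $\lambda(V_F)=F$ when $F$ is 2-homogeneous.

Call $X$ *smooth* if $F=F_X$ is smooth away from 0, and *strongly convex* if in addition $d^2F>0$ there. For smooth $X$, let $\operatorname{Spec}X$ be the set of positive periods, not necessarily minimal, of $V_F$ on $\partial X$. It is closed and has measure zero, and it is nonempty [R].

A *$T$-plateau* of $X$ is an open invariant set $\Sigma\subset\partial X$ on which the flow is a free $\mathbb R/T\mathbb Z$-action, with symplectic quotient an open Euclidean ball $B\subset\mathbb C^{n-1}$. If all orbits near a closed orbit have minimal period $T$, then that orbit lies in a plateau, by Darboux's theorem. The plateau is *isolated* if $T$ is isolated in $\operatorname{Spec}X$.

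Given a plateau, let $\mathcal F$ be the set of smooth functions $f:B\to\mathbb R$ that equal a constant $f_\infty$ outside a compact set. We regard $f$ as a 0-homogeneous function on $\mathbb C^n\setminus0$, by pulling it back to $\Sigma$ and extending it by $f_\infty$. Put
$$X(f)=\{Fe^f\le1\}.$$
Then $X(f)$ shrinks as $f$ grows, and $e^cX(f)=X(f-c)$.

**Lemma 2.1.**

(a) Let $\varphi$ be a compactly supported Hamiltonian diffeomorphism of $B$. Then $\operatorname{Spec}X(f\circ\varphi)=\operatorname{Spec}X(f)$. There is a Hamiltonian diffeomorphism $\psi$ of $\mathbb C^n$ with $\psi(X(f))=X(f\circ\varphi)$ for all $f\in\mathcal F$ with $|f|\le1$.

(b) For $f$ in a $C^2$-bounded subset of $\mathcal F$ and all small $\varepsilon>0$,
$$\operatorname{Spec}X(\varepsilon f)\cap(0,\tfrac32T]\ \subset\ e^{-\varepsilon f_\infty}\operatorname{Spec}X\ \cup\ \{Te^{-\varepsilon c}: c\text{ a critical value of }f\}.$$

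*Proof.* Each $k\in\mathcal F$ Poisson commutes with $F$. So the flow of $Fk$ preserves $F$. It commutes with dilations, and by symplectic reduction it covers the flow of $k$ on $B$.

For (a), apply this to a time-dependent $k$ generating $\varphi^{-1}$. The resulting homogeneous symplectomorphism conjugates the flows of $Fe^f$ and $Fe^{f\circ\varphi}$. To get $\psi$, cut off $Fk$ by a function of $F$ that equals 1 on $[1/3,3]$.

For (b), the flow of $Fe^{\varepsilon f}$ over $B$ covers that of $e^{\varepsilon f}$. For small $\varepsilon$ the latter has no nonconstant orbit of period at most $\frac32T$, because its vector field has small Lipschitz constant [Y]. Over a critical point with value $c$, the periods are the multiples of $Te^{-\varepsilon c}$. Outside the cone over $\Sigma$, the flow is that of $e^{\varepsilon f_\infty}F$. ∎

**Lemma 2.2.** Smooth domains with an isolated plateau are dense in $\mathcal S$. The strongly convex ones are dense in $\mathcal K$, and they approximate every ellipsoid in $C^\infty$.

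*Proof.* We first reduce to finding any plateau. Given a $T$-plateau, choose a compactly supported $f:B\to[0,1]$ that equals 1 on a smaller ball and has only the critical values 0 and 1. Then $X(\varepsilon f)$ has a $Te^{-\varepsilon}$-plateau. By Lemma 2.1(b), it is isolated if $\varepsilon$ is small and $Te^{-\varepsilon}\notin\operatorname{Spec}X$. This perturbation is $C^\infty$-small, so it preserves strong convexity. Ellipsoids with rational ratios have plateaus, which proves the last assertion.

Smooth domains are dense in $\mathcal S$, and strongly convex ones are dense in $\mathcal K$. So let $X$ be smooth, and let $\gamma$ be a simple closed orbit of period $T$. The neighbourhood theorem for contact submanifolds [G, §2.5] gives coordinates $(\theta,w)\in\mathbb R/\mathbb Z\times\mathbb C^{n-1}$ near $\gamma=\{w=0\}$ in which
$$\lambda|_{\partial X}=e^u(T\,d\theta+\lambda_w),\qquad u|_\gamma=0.$$
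Here $\lambda_w$ is the standard primitive on $\mathbb C^{n-1}$. Since $\gamma$ is a Reeb orbit, $du=0$ along $\gamma$.

Near the cone $\Gamma$ over $\gamma$, define for integers $k\ge0$
$$F_k=Fe^u(1+k\pi|w|^2/T).$$
Its flow satisfies $\dot\theta=1/T$ and $\dot w=2\pi ikw/T$. Thus all its orbits have minimal period $T$. Since $F_0=F$ on $\Gamma$, interpolating between $F_0$ and $F$ in a thin conical neighbourhood of $\Gamma$ proves density in $\mathcal S$.

Now let $X$ be strongly convex. For large $k$, the function $F_k-F$ vanishes together with its differential on $\Gamma$, and its Hessian is positive definite transversally to $\Gamma$. So on a thin conical neighbourhood of $\Gamma$ we have $d^2F_k>0$, and $F_k>F$ off $\Gamma$.

We glue on the dual side. The Legendre transform is an order-reversing involution on strongly convex 2-homogeneous functions, and $(cF)^*=F^*/c$. Since $\nabla F_k=\nabla F$ on $\Gamma$, the local Legendre transform $F_k^*$ is defined near $\Gamma^*=\nabla F(\Gamma)$. It satisfies $F_k^*\le F^*$, with equality exactly on $\Gamma^*$.

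Let $M_\eta(x,y)$ be a smoothing of $\max(x,y)$ on $(0,\infty)^2$ that is convex, nondecreasing and 1-homogeneous, and equals the maximum when $|\log(x/y)|\ge\eta$. Put
$$K=M_\eta(F^*,e^{2\eta}F_k^*).$$
For small $\eta$, this equals $F^*$ near the boundary of a fixed conical neighbourhood of $\Gamma^*$, and we extend it by $F^*$. Then $K$ is strongly convex and equals $e^{2\eta}F_k^*$ near $\Gamma^*$. Also $K/F^*\to1$ uniformly as $\eta\to0$.

Hence $\{K^*\le1\}$ is strongly convex and close to $X$. It has a plateau because $K^*=e^{-2\eta}F_k$ near $\Gamma$. ∎

## 3. A rank formula

### Finite-dimensional reduction

We recall the saddle point reduction of [AZ, CZ]. For $H\in C_c^\infty(\mathbb C^n)$ and a loop $u=\sum u_je^{2\pi ijt}$, put
$$q(u)=\pi\sum j|u_j|^2,\qquad \mathcal A_H(u)=q(u)-\int_0^1H(u)\,dt.$$
Choose an integer $\nu$ with $\|d^2H\|_\infty<2\pi\nu$. Let $\Lambda$ be the space of loops with modes $|j|\le\nu$.

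The functional $\mathcal A_H$ is strictly convex in the modes $j>\nu$ and strictly concave in the modes $j<-\nu$. For $v\in\Lambda$, it has a unique saddle point $u_H(v)$ among loops with low-frequency part $v$. This loop solves $2\pi ju_j=(\nabla H(u))_j$ for $|j|>\nu$, which is a contraction equation in $L^2$. By the implicit function theorem in $H^1$, it depends smoothly on $v$ and on parameters.

The smooth function $a_H(v)=\mathcal A_H(u_H(v))$ on $\Lambda$ has the following standard properties.

- **(R1)** Its critical points correspond to the 1-periodic orbits of $V_H$, and its critical values are their actions. The kernel of its Hessian corresponds to the periodic solutions of the linearized equation. It is invariant under time translation.
- **(R2)** If $H\ge K$, then $a_H\le a_K$. In general $\|a_H-a_K\|_\infty\le\|H-K\|_\infty$.
- **(R3)** $\partial_sa_{H_s}(v)=-\int_0^1(\partial_sH_s)(u_{H_s}(v))\,dt$.
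- **(R4)** If $K=H$ near the loop $u_H(v)$, then $a_K(v)=a_H(v)$.

Call a smooth family $a_s:\Lambda\to\mathbb R$, with compact parameter space, *controlled* if:

- $a_s-q$ and its gradient are uniformly bounded;
- $a_s-q$ is continuous in $s$ for the supremum norm;
- for each $R$ there is $R'$ such that $a_s=q$ on $\{|v-v_0|\le R,\ |v_0|\ge R'\}$, where $v_0$ is the constant mode.

Smooth families of Hamiltonians supported in a fixed compact set give controlled families. Convex combinations and compactly supported modifications preserve this property.

A controlled family satisfies the Palais–Smale condition at nonzero levels, uniformly in $s$. Indeed, if $\nabla a_{s_j}(v_j)\to0$, then the nonconstant modes of $v_j$ are bounded. If the constant modes tend to infinity, then eventually $a_{s_j}=q$ near $v_j$, so the values tend to 0.

Fix a field $\Bbbk$. Given levels $0<L^-<L$, put
$$G(a)=H_*(\{a\le L\},\{a\le L^-\};\Bbbk).$$
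If $a\le b$, inclusion induces a map $G(b)\to G(a)$. Let $\operatorname{rk}(a,b)$ be its rank, summed over all degrees.

**Lemma 3.1.** Let $a_s\le b_s$, $s\in[0,1]$, be controlled families. Let $0<L_s^-<L_s$ vary continuously and be regular values of both $a_s$ and $b_s$. Then $\operatorname{rk}(a_s,b_s)$ is independent of $s$.

*Proof.* Fix $s_0$ and put $c=L_{s_0}$. By the Palais–Smale condition, there is $\eta>0$ such that $[c-3\eta,c+3\eta]$ contains no critical values for $s$ near $s_0$. For $s$ close enough to $s_0$,
$$\{a_s\le c-2\eta\}\subset\{a_{s_0}\le c-\eta\}\subset\{a_s\le L_s\}\subset\{a_{s_0}\le c+\eta\}.$$
Gradient flow shows that both composites of two consecutive inclusions are homotopy equivalences. So the middle inclusion is a homology isomorphism. The same holds for $b_s$ and for the lower level. All these inclusions commute, so the rank is locally constant. ∎

### The computation on a plateau

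Fix $X=\{F\le1\}$ with an isolated $T$-plateau. Choose $T^-\in(0,T)$ with $[T^-,T)\cap\operatorname{Spec}X=\emptyset$.

A *profile* is a smooth function $h$ such that, for some $0<r_1<r_2<1$:

- $h=-2T$ on $(-\infty,r_1]$, and $h=0$ on $[1,\infty)$;
- $h''>0$ on $(r_1,r_2)$, and $h''<0$ on $(r_2,1)$.

For a smooth domain $Y$, the constant orbits of $h\circ F_Y$ have action 0 or $2T$. The nonconstant 1-periodic orbits lie on the levels $F_Y=r$ with $h'(r)\in\operatorname{Spec}Y$, and have action $rh'(r)-h(r)$. This exceeds $2T$ when $r\le r_2$.

For $0<\tau<2T$, put $\ell(\tau)=r\tau-h(r)$, where $r\in(r_2,1)$ solves $h'(r)=\tau$. Then $0<\ell(\tau)\le\tau$ and $\ell'(\tau)=r$. The action is strictly monotone in $r$ on $(r_2,1)$. Hence
$$\ell(\tau)\text{ is a critical value of }a_{h\circ F_Y}\iff\tau\in\operatorname{Spec}Y.\tag{1}$$
From now on, $L^-=\ell(T^-)$ and $L=\ell(T)$. Write $H[f]=h(Fe^f)$ and $a[f]=a_{H[f]}$.

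Call $f\in\mathcal F$ *admissible* if $f_\infty<0$ and 0 is a regular value of $f$. Call $\varepsilon>0$ *small for $f$* if $T^-,T\notin\operatorname{Spec}X(\varepsilon'f)$ for all $\varepsilon'\in(0,\varepsilon]$. By Lemma 2.1, such an $\varepsilon$ exists for each admissible $f$, and it is then also small for every $f\circ\varphi$.

**Proposition 3.2.** Let $f\ge g$ be admissible, and let $\varepsilon$ be small for both. For every profile, every field, and all sufficiently large $\nu$,
$$\operatorname{rk}(a[\varepsilon f],a[\varepsilon g])=2\operatorname{rank}\big(H_*(\{g\ge0\})\to H_*(\{f\ge0\})\big),$$
where the sets on the right are taken in $B$.

*Proof.* **Step 1: normalization.** By (1) and Lemma 3.1, we may decrease $\varepsilon$ freely.

Choose a smooth nondecreasing function $\vartheta$ with $\vartheta=-1$ on $(-\infty,f_\infty]$, $\vartheta(0)=0$ and $\vartheta'(0)>0$. Linear interpolation from $(f,g)$ to $(\vartheta\circ f,\vartheta\circ g)$ preserves the order, admissibility, and the sets in the formula. Next add $s\in[0,1]$ to both functions, while moving the upper level to $\ell(Te^{-\varepsilon s})$.

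By Lemma 2.1(b), the levels stay regular during both deformations for all $\varepsilon\le\varepsilon_1$, where $\varepsilon_1$ does not depend on $\nu$. Fix any $\nu$ large enough for all these Hamiltonians, with $\varepsilon$ ranging down to 0.

We may therefore assume that $f\ge g\ge0$ have compact support, that 1 is a regular value of both, and that the upper level is
$$L_\varepsilon=\ell(Te^{-\varepsilon})=L-\kappa\varepsilon+O(\varepsilon^2).$$
Here $\kappa=Tr_0$, where $r_0\in(r_2,1)$ solves $h'(r_0)=T$. We must prove the formula with the sets $\{g\ge1\}\subset\{f\ge1\}$, and we may take $\varepsilon$ as small as we like.

**Step 2: a chart.** Let $a=a[0]$, and let $Z$ be its compact critical set at level $L$. Choose an open ball $B'\Subset B$ containing $\operatorname{supp}f$. The orbits over $B'$ form an open subset $Z'\cong S^1\times B'$ of $Z$.

Along these orbits, the linearized time-one map is $\zeta\mapsto\zeta+h''(r_0)\,dF(\zeta)V_F$. Its fixed space is $\ker dF$. So $Z'$ is a Morse–Bott critical manifold. Its positive and negative normal bundles are equivariant for the free circle action, so they are pulled back from $B'$ and are trivial.

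The Morse–Bott lemma gives an open chart $Z'\times D^+\times D^-$, with $D^\pm$ small open discs, in which
$$a=L+|\xi_+|^2-|\xi_-|^2>\tfrac12(L+L^-).$$
Let $\chi\ge0$ be a nonincreasing cutoff function, equal to 1 near 0 and supported within the radii of the discs. Put $\delta=L-L_\varepsilon$ and
$$m^f_\varepsilon=a-\delta\,f(z)\chi(|\xi_+|)\chi(|\xi_-|),\qquad z\in Z',$$
extended by $a$ outside the chart. Define $m^g_\varepsilon\ge m^f_\varepsilon$ in the same way.

**Step 3: passing to the model.** We claim that, for small $\varepsilon>0$, the levels $L^-$ and $L_\varepsilon$ are regular for all the functions
$$(1-s)\,a[\varepsilon f]+s\,m^f_\varepsilon,\qquad s\in[0,1].$$
For $L^-$ this follows from the Palais–Smale condition. Suppose there are critical points $v_j$ at level $L_{\varepsilon_j}$, with $\varepsilon_j\to0$. A subsequence converges to some $z\in Z$.

If $z\notin Z'$, then by (R4) all these functions equal $a$ near $z$. This is impossible, because $a$ has no critical values in $[L^-,L)$.

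If $z\in Z'$, write the functions in the chart as $a-\varepsilon b$, with $b$ smooth in all variables including $\varepsilon$ and $s$. By (R3), $b=\kappa f$ when $\varepsilon=0$ and $\xi=0$. The critical point equation in $\xi$ gives $\xi(v_j)=O(\varepsilon_j)$. The equation along $Z'$ then gives $df(z)=0$, and the value $L_{\varepsilon_j}$ gives $f(z)=1$. This contradicts the regularity of the value 1.

The claim also holds for $g$. By Lemma 3.1, it remains to compute $\operatorname{rk}(m^f_\varepsilon,m^g_\varepsilon)$.

**Step 4: the model.** For small $\varepsilon$, we have $\{m^f_\varepsilon\le L^-\}=\{a\le L^-\}$, and this is a deformation retract of $\{a\le L_\varepsilon\}$. Hence
$$G(m^f_\varepsilon)=H_*(\{m^f_\varepsilon\le L_\varepsilon\},\{a\le L_\varepsilon\}).$$
By excision we may work in the chart. Contracting $\xi_+$ to 0 preserves both sets, since $f\ge0$. Once $\chi=1$ on $[0,\sqrt\delta]$, the remaining pair is $S^1\times(Q,Q_0)$, where
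$$Q=\{|\xi_-|^2\ge\delta(1-f)\},\qquad Q_0=\{|\xi_-|^2\ge\delta\}$$
are subsets of $B'\times D^-$.

Over $\{f<1\}$, the set $Q$ deformation retracts fibrewise onto $Q_0$. By Mayer–Vietoris, we may thus restrict the pair to $\{f>1-\eta\}$ for small $\eta$. Flowing up the gradient of $f$ deforms this pair onto
$$\{f\ge1\}\times(D^-,\{|\xi_-|^2\ge\delta\}).$$
Therefore
$$G(m_\varepsilon^f)\cong H_{*-\dim D^-}(S^1\times\{f\ge1\}).$$
These identifications come from inclusions and the Künneth formula, so they are compatible with those for $g$. The factor $S^1$ doubles the rank. ∎

## 4. Proof of Theorem A

**Lemma 4.1.** Let $B\subset\mathbb C^{n-1}$ be an open ball, and let $N$ be as in Theorem A. There are compact codimension-zero submanifolds $A\subset W^\circ$ and $W\subset B$, and $N+1$ compactly supported Hamiltonian diffeomorphisms $\varphi_i$ of $B$ with $\varphi_i(A)\subset W$, such that the ranks
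$$\rho_i(\Bbbk)=\operatorname{rank}\big((\varphi_i)_*:H_*(A;\Bbbk)\to H_*(W;\Bbbk)\big)$$
are pairwise distinct as functions of the field $\Bbbk$.

*Proof.* For finite $N$, let $W$ consist of $N+1$ disjoint balls, and let $A$ consist of $N+1$ sufficiently small balls in $W^\circ$. For $1\le i\le N+1$, choose $\varphi_i$ to put the small balls into exactly $i$ components of $W$. This is possible because Hamiltonian diffeomorphisms act transitively on configurations of $N+1$ points. Then $\rho_i=i$.

Now let $n\ge3$ and $N=\infty$. By scaling, we may take $B$ as large as we like. Let $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For an integer $p$, let $\varphi_p$ be the time-$p$ map of
$$\chi(|w_1|)\,\pi|w_2|^2,$$
cut off far away by a function of $|w|$. In the region that concerns us, $\varphi_p$ preserves each $|w_j|$ and multiplies $w_2$ by $e^{2\pi ip\chi(|w_1|)}$. It is the identity where $|w_1|\le1$ or $|w_1|\ge2$.

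Let $W$ be the set $\{|w_j|\le5\text{ for all }j,\ |w_2-1|\ge\frac12\}$ with its corners rounded. It is homotopy equivalent to a circle, and its first homology is detected by the winding number of $w_2$ about 1.

Let $C$ be the boundary of the real rectangle $[0,3]\times[-2,0]\subset\mathbb C^2\times\{0\}$. Let $A$ be a tubular neighbourhood of a smoothing of $C$, lying within distance $\frac14$ of $C$.

Near the sides $w_1=0$ and $w_1=3$, the map $\varphi_p$ is the identity. Near the other two sides, $|w_2|\le\frac14$ or $|w_2|\ge\frac74$. Thus $|w_2-1|\ge\frac34$ on $\varphi_p(A)$, and $\varphi_p(A)\subset W^\circ$ for every $p$, including $p=0$.

Along the image of the side $w_2=-2$, the coordinate $w_2$ runs $p$ times around the circle of radius 2. The other three sides are fixed. So $\varphi_p:A\to W$ acts on $H_1$ as multiplication by $\pm p$. For a prime $p$, it follows that $\rho_p(\Bbbk)=1$ if $\operatorname{char}\Bbbk=p$, and $\rho_p(\Bbbk)=2$ otherwise. We take the maps $\varphi_p$ with $p$ prime. ∎

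**The embeddings.** Let $X_0$ have an isolated $T$-plateau with quotient $B$, and take the data of Lemma 4.1. Choose $f\in\mathcal F$ as follows:

- $f=7$ on $A$ minus an inner collar;
- $f=3$ on $W\setminus A^\circ$;
- $f=-1$ outside the union of $W$ and an outer collar;
- on the two open collars, $f$ interpolates monotonically, without critical points.

Put $g=f-6$ and $f_i=f\circ\varphi_i$. On $A$ we have $f_i\ge3$ and $g\le1$. Off $A$ we have $f_i\ge-1$ and $g\le-3$. So
$$f_i\ge g+2\quad\text{for all }i.\tag{2}$$
For $|c|,|c'|<1$, the functions $f_i+c$ and $g+c'$ are admissible. The inclusion $\{g+c'\ge0\}\subset\{f_i+c\ge0\}$ is identified, up to homotopy equivalence, with $\varphi_i:A\to W$.

Let $\delta=\frac14$. Choose $\varepsilon\le\frac18$, with $e^{7\varepsilon}<\alpha_0$, that is small for the four functions
$$f+\delta,\quad f-2\delta,\quad g+2\delta,\quad g-3\delta.$$
Then $\varepsilon$ is also small for $f_i+\delta$ and $f_i-2\delta$, for all $i$ at once.

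Write $Y(k)=X_0(\varepsilon k)$. Let $X\in\mathcal S$ and $\alpha$ satisfy
$$d(X,Y(f))<\varepsilon\delta,\qquad|\log\alpha-6\varepsilon|<\varepsilon\delta,\tag{3}$$
and put $U=\alpha X^\circ$. Let $\psi_i$ be the map associated with $\varphi_i$ by Lemma 2.1(a). By (2) and (3),
$$Y(f_i+\delta)\subset\psi_i(X)\subset Y(f_i-\delta)\subset Y(g+2\delta)\subset U\subset Y(g-2\delta).\tag{4}$$
In particular, each $\psi_i$ embeds $X$ into $U$.

**They are inequivalent.** Suppose a symplectomorphism $\Psi$ of $U$ maps $\psi_i(X)$ onto $\psi_j(X)$. We use the extension after restriction principle [S, Appendix A]: a symplectic embedding into $\mathbb C^n$ of the interior of a star-shaped domain agrees, on any given compact subset, with a compactly supported Hamiltonian diffeomorphism of $\mathbb C^n$. Let $\Theta$ be such a diffeomorphism with $\Theta=\Psi$ on $Y(g+2\delta)$.

Choose a profile with $r_1=e^{-\varepsilon\delta}$, and abbreviate $H_k=H[\varepsilon k]$. This function takes values in $[-2T,0]$, is supported in $Y(k)$, and equals $-2T$ on $Y(k+\delta)$. By (4),
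$$Y(f_j+\delta)\subset\Theta(Y(f_i-\delta)),\qquad\Theta(Y(g+2\delta))\subset Y(g-2\delta).$$
Together with (2), this gives
$$H_{f_j+\delta}\ \ge\ H_{f_i-2\delta}\circ\Theta^{-1}\ \ge\ H_{g+2\delta}\circ\Theta^{-1}\ \ge\ H_{g-3\delta}.$$

Take $\nu$ large. By Proposition 3.2, the map on $G$ for the outer pair has rank $2\rho_j(\Bbbk)$. It factors through the map for the inner pair.

Conjugating along a Hamiltonian isotopy from the identity to $\Theta$ preserves all critical values. So by Lemma 3.1 and Proposition 3.2, the map for the inner pair has rank $2\rho_i(\Bbbk)$.

Thus $\rho_j(\Bbbk)\le\rho_i(\Bbbk)$ for every field. By symmetry $\rho_i=\rho_j$, and hence $i=j$.

So the $N+1$ embeddings are pairwise inequivalent, and at most one of them is unknotted. Let $\mathcal U$ be the union of the open balls in (3), over all $X_0$ and all permitted $\varepsilon$. Their centres $X_0(\varepsilon f)$ converge to $X_0$ in $C^\infty$ as $\varepsilon\to0$, and they are eventually strongly convex if $X_0$ is. Lemma 2.2 now gives all the density statements. ∎

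## 5. Proof of Theorem B

Interiors of moment regions are taken relative to $[0,\infty)^n$. For $v\in[0,\infty)^n$, put
$$\|v\|=\max_{x\in\Omega}v\cdot x,\qquad[v]=\inf_{x\in[0,\infty)^n\setminus\Omega}v\cdot x.$$

### 5.1 The obstruction

We use the following facts about filtered positive $S^1$-equivariant symplectic homology $CH^L_d$ over $\mathbb Q$. The numbers refer to the arXiv version of [GU].

- **(C1)** (Lemma 2.1.) For a nondegenerate smooth star-shaped domain, the ranks of the maps $CH_d^{L_1}\to CH_d^{L_2}$, $L_1\le L_2$, are computed by a complex generated by the good closed Reeb orbits. It is graded by Conley–Zehnder index and filtered by period.
- **(C2)** (Definition 2.9 and Lemmas 2.10, 2.11, 2.18.) The group $CH^L(X^\circ)$ is the inverse limit over nondegenerate subdomains. It equals $CH^L(X)$ if $X$ is nondegenerate and $L\notin\operatorname{Spec}X$. Inclusions induce functorial transfer maps. The transfer map $CH^L(\alpha X^\circ)\to CH^L(X^\circ)$ is identified with $CH^{L/\alpha}(X^\circ)\to CH^L(X^\circ)$.
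- **(C3)** (Corollary 2.19.) Let $X,E\in\mathcal S$. If a composition of symplectic embeddings $X\to E\to\alpha X^\circ$ is unknotted, then the transfer map $CH_d^L(\alpha X^\circ)\to CH^L_d(X^\circ)$ of the inclusion has rank at most $\dim CH_d^L(E^\circ)$.
- **(C4)** (Lemma 2.13.) For a concave toric domain $X\subset\mathbb C^2$, the map $CH_4^{L_1}(X^\circ)\to CH_4^{L_2}(X^\circ)$ has rank one whenever $[(1,1)]<L_1<L_2<\min\{[(1,2)],[(2,1)]\}$.

**Lemma 5.1.** Let $X,E\in\mathcal S$, $d\in\mathbb Z$, $r\ge1$ and $0<b<M$. Assume:

- $X$ is a limit of nondegenerate domains that have $r$ good orbits of index $d$ and period at most $b+o(1)$, and whose orbits of index $d\pm1$ have period at least $M-o(1)$;
- $E$ is a limit of nondegenerate domains on which all but at most $r-1$ of the orbits of index $d$ have period at least $M-o(1)$.

Then for $1<\alpha<M/b$, every composition of symplectic embeddings $X\to E\to\alpha X^\circ$ is knotted.

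*Proof.* Choose $L\in(\alpha b,M)$ and $\alpha'\in(\alpha,L/b)$. After slight rescaling, the approximations of $E$ exhaust $E^\circ$. So (C1) and (C2) give $\dim CH^L_d(E^\circ)\le r-1$.

Take a close, slightly rescaled approximation $Y$ of $X$, with $Y\subset X^\circ$, $\alpha X\subset\alpha'Y^\circ$, and $L,L/\alpha'\notin\operatorname{Spec}Y$. The transfer map from $\alpha'Y^\circ$ to $Y^\circ$ has rank at least $r$ in degree $d$. It factors through the transfer map from $\alpha X^\circ$ to $X^\circ$. Now apply (C3). ∎

We recall the dynamics on a smooth toric domain $\{g\circ\mu\le1\}$, where $g$ is 1-homogeneous with positive partial derivatives. The flow is $z_j\mapsto e^{2\pi it\,\partial_jg}z_j$.

The $j$-fold cover $\gamma_i^j$ of the circle on the $i$th axis has period $ja_i$. If the ratios $\theta_{il}=(\partial_lg/\partial_ig)(e_i)$, $l\ne i$, are irrational, then it is nondegenerate and good. As for an ellipsoid, its index is
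$$n-1+2j+2\sum_{l\ne i}\lfloor j\theta_{il}\rfloor.\tag{5}$$

Any other closed orbit lies over a point $x$ with at least two nonzero coordinates. Its winding vector $v$ has positive integer entries in those coordinates, proportional to the $\partial_jg(x)$, and zero entries elsewhere. Its period is $v\cdot x$. This equals $\|v\|$ in the convex case, and $[v]$ in the concave case with $n=2$.

In each application below, these other orbits have period at least $M-o(1)$. A small generic perturbation makes the domain nondegenerate without changing the list of shorter orbits.

### 5.2 Convex toric domains

Fix an integer $k\ge1$, and put $\Pi(x)=(0,\,kx_1+x_2,\,x_3,\dots,x_n)$.

**Lemma 5.2.** Let $X_\Omega$ and $X_\Delta$ be convex toric domains with
$$\Omega\subset\Delta^\circ,\qquad\Pi\Omega\subset\Delta,\qquad\Pi(\Omega\cap\{x_2=0\})\subset\Delta^\circ.$$
Put $\Omega'=\operatorname{conv}(\Omega\cup\Pi\Omega)$. Then the convex toric domain $X_{\Omega'}$ embeds symplectically into $X_\Delta^\circ$.

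*Proof.* The set $\Omega'$ is the union of the segments $[y,\Pi y]$ with $y\in\Omega$. So it meets each fibre of $\Pi$ over $\Pi\Omega$ in a segment starting on $\{x_1=0\}$. By convexity, its points with $x_1>0$ lie in $\Delta^\circ$.

Put $C=\Pi\Omega\setminus\Delta^\circ$ and $S=\Omega'\cap\Pi^{-1}(C)$. The set $S$ is compact, and it misses $\{x_2=0\}$ by the third hypothesis. The set
$$D=\{x\in\Pi^{-1}(\Pi\Omega)\setminus\Delta^\circ:x_1>0\}$$
is disjoint from $\Omega'$. It is also closed. To see this, suppose $x^j\in D$ converge to a point $x$ with $x_1=0$. Choose $y^j\in\Omega$ in the fibre of $x^j$. Then $y_1^j<x_1^j$, so $y^j\to x$. Hence $x\in\Omega\subset\Delta^\circ$, a contradiction.

Choose a smooth compactly supported $\chi\ge0$ that equals 1 near $S$ and vanishes near $D\cup\{x_2=0\}$. On $\{z_2\ne0\}$ we have Darboux coordinates
$$w=z_1e^{-ik\arg z_2},\quad \Big(kx_1+x_2,\ \frac{\arg z_2}{2\pi}\Big),\quad z_3,\dots,z_n.\tag{6}$$
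Let $\psi^\tau$ be the flow of $(\chi\circ\mu)\operatorname{Im}w$. It preserves $\Pi\circ\mu$ and fixes $\mu^{-1}(D)$ pointwise. So for every $\tau$ it maps $X_{\Omega'}$ into $X_\Delta^\circ\cup\mu^{-1}(C)$.

On $\{\operatorname{Im}w=0\}$ the flow satisfies $\dot w=-\chi$. A trajectory starting in $\mu^{-1}(C)$ starts at $w=0$. It therefore moves monotonically along the real axis, at unit speed as long as it lies in $X_{\Omega'}$. So for large $\tau$, the set $\psi^\tau(\mu^{-1}(C))$ misses $X_{\Omega'}$. Then $\psi^{-\tau}$ is the required embedding. ∎

**Proof of (i).** The hypothesis says that $\|(\lfloor b/a\rfloor,1)\|>b$. Let $k\ge1$ be the least integer with $M:=\|(k,1)\|>b$. Then
$$ka\le b<M\le ka+b\le2b.$$
Lemma 5.2 applies with $\Delta=(M/b)\Omega$ and $\Omega'=\operatorname{conv}(\Omega\cup\{(0,M)\})$. By compactness, $E=X_{\Omega'}\supset X$ embeds into $\alpha X^\circ$ for some $\alpha\in(1,M/b)$. We apply Lemma 5.1 with $d=2k+1$ and $r=2$.

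By the choice of $k$, the slope of the outer boundary of $\Omega$ at $(0,b)$ lies in $(-k,-(k-1)]$. Approximate this boundary by graphs of smooth strictly concave functions, with irrational initial slope in $(-k,-(k-1))$ and irrational final slope less than $-k$.

By (5), the orbits $\gamma_1^k$ and $\gamma_2$ both have index $2k+1$, and their periods are at most $b+o(1)$. All axis orbits have odd index. Any other orbit has $v_1/v_2>k-1$, so either $v\ge(k,1)$ or $v_2\ge2$. In both cases its period is at least $M-o(1)$.

The second intercept of $E$ is $M$. So on convex toric approximations of $E$, all orbits other than the $\gamma_1^j$ have period at least $M-o(1)$. The $\gamma_1^j$ have distinct indices, so Lemma 5.1 applies. ∎

**Proof of (iv).** Here $\Omega=\{\|(x_i/a_i)_i\|_{\ell^s}\le1\}$ with $s=p/2\in(1,\infty]$, and we may assume $a_1\le\dots\le a_n$. Let $s'$ be the conjugate exponent, and put
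$$b=a_2,\qquad M=(a_1^{s'}+a_2^{s'})^{1/s'}=\min_{i\ne j}\|e_i+e_j\|>b.$$
Take $k=1$ and $\Delta=(M/b)\Omega$. Hölder's inequality gives $\Pi\Omega\subset\Delta$. Since $a_1\le a_2$, we also have $\Pi(\Omega\cap\{x_2=0\})\subset\Omega$.

If $a_i>b$, then $Me_i$ lies in $\Delta^\circ$ and is fixed by $\Pi$. So Lemma 5.2 also applies to
$$\operatorname{conv}(\Omega\cup\{Me_i:a_i>b\}).$$
It yields a convex toric domain $E\supset X$ that embeds into $\alpha X^\circ$ for some $\alpha\in(1,M/b)$.

Let $r=\#\{i:a_i\le b\}$. Exactly $r-1$ intercepts of $E$ are less than $M$, namely those with $a_i\le b$ and $i\ne2$.

Approximate $X$ and $E$ by taking $g$ to be a smooth norm, even in each variable, plus a small generic linear function with positive coefficients. Then all $\theta_{il}$ are irrational and lie in $(0,1)$. By (5), the axis orbits of index $n+1$ are exactly the simple ones, and no axis orbit has index $n$ or $n+2$. All other orbits have period at least $M-o(1)$. So Lemma 5.1 applies with $d=n+1$. ∎

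### 5.3 Concave toric domains

Let $X=X_\Omega\subset\mathbb C^2$ be a concave toric domain with larger intercept $t_1$. Put
$$m=[(1,1)],\qquad M=\min\{[(1,2)],[(2,1)]\}.$$
For $t\ge m$, the closure of $[0,\infty)^2\setminus\Omega$ meets the line $x+y=t$ in a segment $l(t)\le x\le r(t)$. Its width $\sigma=r-l$ is continuous and concave, and it equals $t$ exactly when $t\ge t_1$.

Slide each of these segments to the $y$-axis. This gives the convex set
$$C=\{(x,y)\in[0,\infty)^2:\ x+y\ge m,\ x\le\sigma(x+y)\}.$$
Let $\Omega^\flat$ be the closure of its complement. It defines a concave toric domain.

**Lemma 5.3.** If $m<M$ and $\Omega^\flat\subset(M/m)\Omega^\circ$, then $X$ has a knotted embedding into a dilate.

*Proof.* Choose $\zeta>1$ close to 1 and $\alpha\in(1,M/m)$ such that $E:=\zeta X_{\Omega^\flat}\subset\alpha X^\circ$.

We first embed $X$ into $E$. The set $\zeta C$ lies in the interior of $C$. So for $t\in J=[\zeta m,t_1]$ we have $\zeta\sigma(t/\zeta)<r(t)-l(t)$. Choose smooth functions $l',r',\sigma'$ on $J$ with
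$$l<l'<r'<r,\qquad\zeta\sigma(t/\zeta)<\sigma'(t)<r'(t)-l'(t).$$

Use the coordinates (6) with $k=1$. The disc $\{\pi|w|^2\le\sigma'(t)\}$ has smaller area than the annulus $\{l'(t)<\pi|w|^2<r'(t)\}$. Moser's argument, with parameter $t$ in the interval $J$, gives a smooth family of compactly supported Hamiltonian isotopies of $\{\pi|w|^2<t\}$ that carry the disc into the annulus.

Extend their Hamiltonians slightly beyond $J$, cut them off in $t$, and regard them as a time-dependent function of $(t,w)$ on $\mathbb C^2$. Its time-one map $\psi$ preserves $t$, and moves $\mu^{-1}(\zeta C)\cap\{t\le t_1\}$ off $X$. Since $t\le t_1$ on $X$, we get $\psi^{-1}(X)\subset E$.

Next,
$$\min_C(x+2y)=\min_t\,(2t-\sigma(t))\ge\min_t\,(2t-r(t))=[(1,2)]\ge M.$$
The outer boundary of $\Omega^\flat$ has slopes in $[-1,0)$. Approximate it by smooth convex graphs with slopes in $(-1,0)$, irrational at the ends. Their axis orbits have odd index. Every other orbit has $v\ge(1,2)$, and hence period at least $M-o(1)$. As in Lemma 5.1, it follows that $CH_4^L(E^\circ)=0$ for $L<M$.

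Take $L\in(\alpha m,M)$. By (C2), (C3) and (C4), the composition $X\to E\subset\alpha X^\circ$ is knotted. ∎

**Proof of (ii).** We may assume that $c$ is the $y$-intercept. The hypotheses give $m<M=c$. For $t\ge c$ we have $l(t)=0$, so $\Omega^\flat\cap\{x+y\ge c\}\subset\Omega$. Also $\{x+y<c\}\subset(c/m)\Omega^\circ$. So Lemma 5.3 applies. ∎

**Proof of (iii).** After scaling, $\Omega=\{x^s+y^s\le1\}$ with $s=p/2\in(0,1)$. Put $u=s/(1-s)$ and $\eta=2^{-u}$. The reverse Hölder inequality gives $[v]=(v_1^{-u}+v_2^{-u})^{-1/u}$. So $\beta=M/m\in(1,2)$ is the power mean of 1 and 2 with exponent $-u$, and
$$\beta^s=\Big(\frac2{1+\eta}\Big)^{1-s}.$$

The outer boundary of $\Omega^\flat$ consists of the points $(x-y,2y)$ with $x^s+y^s=1$ and $y\le x$. By Lemma 5.3, it suffices to prove
$$(1-\rho)^s+(2\rho)^s<\beta^s(1+\rho^s)\qquad(0\le\rho\le1).\tag{7}$$

Put $D=2^s-\beta^s>0$. We have $(1-\rho)^s\le1-s\rho$, and Young's inequality gives $D\rho^s\le s\rho+(1-s)D^{1+u}$. So (7) follows from $(1-s)D^{1+u}<\beta^s-1$. Since
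$$\beta^s-1\ge(1-s)\log\frac2{1+\eta}>(1-s)\frac{1-\eta}2,$$
it is enough to show
$$D^{1+u}\le\frac{1-\eta}2.\tag{8}$$

If $u\ge2$, use $D\le2^s-1\le s$. Then
$$D^{1+u}\le s^{1/(1-s)}\le e^{-1}<\frac38\le\frac{1-\eta}2.$$

Now let $u\le2$, that is, $s\le2/3$. Since $\beta$ decreases with $s$, the quantity $D=\int_\beta^2sx^{s-1}dx$ increases with $s$. Hence
$$D\le4^{1/3}-(8/5)^{1/3}<0.42<\sqrt3/4.$$
By convexity of $3^{u/2}$ on $[0,2]$, this gives $(4D)^u\le3^{u/2}\le1+u$. The mean value theorem gives
$$D=\Big(\frac1\eta\Big)^{1-s}-\Big(\frac2{1+\eta}\Big)^{1-s}\le(1-s)\frac{1-\eta}{\eta(1+\eta)}\le\frac{4^u}{1+u}\cdot\frac{1-\eta}2.$$
Multiplying by $D^u$ proves (8). This completes the proof of Theorem B. ∎

## References

- [ABHS] A. Abbondandolo, B. Bramham, U. Hryniewicz, P. Salomão, *Sharp systolic inequalities for Reeb flows on the three-sphere*, Invent. Math. 211 (2018).
- [AZ] H. Amann, E. Zehnder, *Nontrivial solutions for a class of nonresonance problems and applications to nonlinear differential equations*, Ann. Scuola Norm. Sup. Pisa 7 (1980).
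- [CG] D. Cristofaro-Gardiner, *Symplectic embeddings from concave toric domains into convex ones*, J. Differential Geom. 112 (2019).
- [CZ] C. Conley, E. Zehnder, *The Birkhoff–Lewis fixed point theorem and a conjecture of V. I. Arnold*, Invent. Math. 73 (1983).
- [D] G. Dimitroglou Rizell, *Bulky Hamiltonian isotopies of Lagrangian tori with applications*, arXiv:1903.01947.
- [FHW] A. Floer, H. Hofer, K. Wysocki, *Applications of symplectic homology I*, Math. Z. 217 (1994).
- [G] H. Geiges, *An Introduction to Contact Topology*, Cambridge Univ. Press, 2008.
- [GU] J. Gutt, M. Usher, *Symplectically knotted codimension-zero embeddings of domains in ℝ⁴*, Duke Math. J. 168 (2019), 2299–2363; arXiv:1708.01574.
- [H] R. Hind, *Symplectic folding and nonisotopic polydisks*, Algebr. Geom. Topol. 13 (2013).
- [HZ] R. Hind, J. Zhang, *Hamiltonian knottedness and lifting paths from the shape invariant*, arXiv:2105.04526.
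- [M1] D. McDuff, *Symplectic embeddings of 4-dimensional ellipsoids*, J. Topol. 2 (2009).
- [M2] D. McDuff, *Displacing Lagrangian toric fibers via probes*, Proc. Sympos. Pure Math. 82 (2011).
- [R] P. Rabinowitz, *Periodic solutions of Hamiltonian systems*, Comm. Pure Appl. Math. 31 (1978).
- [S] F. Schlenk, *Embedding Problems in Symplectic Geometry*, de Gruyter, 2005.
- [T] L. Traynor, *Symplectic homology via generating functions*, Geom. Funct. Anal. 4 (1994).
- [U] M. Usher, *Symplectic Banach–Mazur distances between subsets of ℂⁿ*, arXiv:1811.00734.
- [Y] J. Yorke, *Periods of periodic solutions and the Lipschitz constant*, Proc. Amer. Math. Soc. 22 (1969).
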